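\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\omg}{\omega}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calK}{\mathcal K}
\newcommand{\calS}{\mathcal S}

\begin{document}

\title{Deterioration of the inviscid limit rate\\ for two-dimensional Euler flows with bounded vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the inviscid limit for Yudovich solutions on $\bbT^2$ has no algebraic rate with a time-independent exponent. For suitable bounded initial vorticities, the exponent at any large time $t$ is at most $C/t$. The same holds for the H\"older exponent of the Euler solution map in the energy norm. We also prove that the Sobolev regularity of a bounded vorticity can decay like $1/t$, so that the estimate of Bru\`e--Nguyen is optimal for the Euler equations.
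\end{abstract}

\section{Introduction}

\subsection{Main results}

We study the unforced Navier--Stokes ($\nu>0$) and Euler ($\nu=0$) equations on $\bbT^2=\bbR^2/(2\pi\mathbb Z)^2$:
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
\rd_t\omg^\nu+u^\nu\cdot\nb\omg^\nu&=\nu\Delta\omg^\nu,\\
u^\nu&=\nb^\perp\Delta^{-1}\omg^\nu,\\
\omg^\nu(t=0)&=\omg_0 .
\end{aligned}
\right.
\end{equation}
Here $\nb^\perp=(-\rd_2,\rd_1)$, and the superscript is dropped when $\nu=0$. If $\nrm{\omg_0}_{L^\infty}\le1$, the Euler solution is global and unique by Yudovich's theorem \cite{Y}. Chemin \cite{Ch} proved that it is the limit of the viscous solutions, at the rate
\begin{equation}\label{eq:chemin}
\nrm{u^\nu(t)-u(t)}_{L^2}\le C(\nu t)^{\frac12e^{-Ct}}
\end{equation}
for small $\nu$; see \cite{CDE} for the torus. The exponent tends to zero as $t\to\infty$. To our knowledge, it has remained open whether this loss really occurs, or whether the rate $\sqrt\nu$, or at least some fixed power of $\nu$, holds at all times. We prove that it occurs. Let
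\[
\calY:=\{\omg\in L^\infty(\bbT^2):\ \nrm{\omg}_{L^\infty}\le1,\ \omg\text{ is odd in }x_1\text{ and in }x_2\}.
\]
With the $L^2$ distance this is a complete metric space, so its residual subsets are dense.

\begin{theorem}[Inviscid limit]\label{thm:inv}
There is an absolute constant $C_*$ such that, for a residual set of $\omg_0\in\calY$,
\[
\limsup_{\nu\to0}\ \nu^{-C_*/t}\,\nrm{u^\nu(t)-u(t)}_{L^2}=\infty\qquad\text{for \emph{every} }t\ge C_* .
\]
\end{theorem}

The exponent in \eqref{eq:chemin} comes from Yudovich's stability estimate for two Euler solutions with data in $\calY$:
\begin{equation}\label{eq:yud}
\nrm{u(t)-\tilde u(t)}_{L^2}\le C\nrm{u_0-\tilde u_0}_{L^2}^{e^{-C|t|}}.
\end{equation}
The loss in this estimate is unavoidable as well.

\begin{theorem}[Stability]\label{thm:stab}
With the same $C_*$, for a residual set of $\omg_0\in\calY$,
\[
\sup_{\tilde\omg_0\in\calY\setminus\{\omg_0\}}\frac{\nrm{u(t)-\tilde u(t)}_{L^2}}{\nrm{u_0-\tilde u_0}_{L^2}^{C_*/t}}=\infty\qquad\text{for every }t\ge C_* .
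\]
\end{theorem}

The earlier results on the rate go mostly in the opposite direction. When the Euler velocity is Lipschitz, the rate $\sqrt\nu$ holds at all times (Constantin--Wu \cite{CW}). For circular vortex patches the exact rate is $\nu^{3/4}$ (Abidi--Danchin \cite{AD}). For general bounded vorticity, Seis \cite{Se} improved \eqref{eq:chemin} by a logarithmic factor, and the strong convergence of the vorticity was proved in \cite{CDE,CCS}. For \emph{unbounded} vorticity even uniqueness fails, as was recently shown in \cite{Choi,Coi,HQSZ}. Our solutions stay within the uniqueness class.

We do not determine the true order of the optimal exponents in \eqref{eq:chemin} and \eqref{eq:yud}. Theorems \ref{thm:inv} and \ref{thm:stab} place it between $e^{-Ct}$ and $C/t$. For the loss of regularity behind both theorems, our result is sharp.

\subsection{Sobolev regularity of bounded vorticity}

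Bahouri and Chemin \cite{BC} showed that a Yudovich solution keeps some Sobolev regularity, with an index that decays exponentially in time. Bru\`e and Nguyen \cite{BN} improved the decay to an algebraic one. If $\omg_0\in L^\infty\cap H^s(\bbT^2)$ with $0<s\le1$, then
\begin{equation}\label{eq:BN}
\omg(t)\in H^{c/(1+t)}(\bbT^2)\qquad\text{for all }t\ge0,
\end{equation}
where $c>0$ depends on $s$ and $\nrm{\omg_0}_{L^\infty}$. Their examples on optimality concern the linear transport equation with a prescribed velocity. For the Euler equations, Jeong \cite{J} found bounded vorticities whose $W^{1,p}$ regularity decreases continuously for a short time, and \cite{CMO} gives an instantaneous gap loss for unbounded vorticity. Neither result gives a Yudovich solution whose Sobolev index tends to zero.

\begin{theorem}[Optimal loss of regularity]\label{thm:sob}
For each $1\le p<2$ there is a constant $C_p$ such that, for $\omg_0$ in a residual subset of $\calY\cap W^{1,p}$ (with the $W^{1,p}$ distance),
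\[
\omg(t)\notin H^{C_p/t}(\bbT^2)\qquad\text{for every }t\ge C_p .
\]
\end{theorem}

Since $L^\infty\cap W^{1,p}\subset H^s$ for $s<p/2$, the order $1/t$ in \eqref{eq:BN} is optimal for every $0<s<1$. The estimate \eqref{eq:BN} is not used in the proofs.

We build on the method that Kim and Jeong \cite{KJ} used for ill-posedness in critical Sobolev spaces, following \cite{BL,EJ}. Odd vorticity spread over many scales creates a logarithmically large hyperbolic flow. A Key Lemma computes this flow up to an error that is insensitive to the fine structure of the solution. The vorticity at smaller scales is then strained passively. We add two things: the hyperbolic flow is made to \emph{reverse} periodically, and the strained vorticity is \emph{folded} between reversals.

\subsection*{Organization of the paper}
In \S\ref{sec:prelim} we define the data, state the Key Lemma, and outline the argument. The large scales are analyzed in \S\ref{sec:large} and the small scales in \S\ref{sec:small}. Theorem \ref{thm:sob} is proved in \S\ref{sec:sob}, and Theorems \ref{thm:inv} and \ref{thm:stab} in \S\ref{sec:inv}. The proof of the Key Lemma is in \S\ref{sec:key}.

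\subsection*{Notation}
We identify $\bbT^2$ with $[-\pi,\pi)^2$, and write $Q=(0,\infty)^2$ and $\calK(x)=(-x_2,x_1)/(2\pi|x|^2)$. ``Odd'' means odd in each variable. The Euler solution map is $\calS_t:\calY\to\calY$, so that $\calS_{-t}\omg=-\calS_t(-\omg)$. Constants $c,C$ and the symbols $O(\cdot)$ may depend on the quantities $m,K,\omg_*$ fixed below, but never on $N$ or $\nu$. Constants called absolute depend on nothing.

\section{Preliminaries}\label{sec:prelim}

\subsection{Choice of initial data}\label{subsec:data}

Fix integers $m,K\ge1$ and a Lipschitz function $\omg_*\in\calY$ that vanishes near the origin. Let $N$ be large, and put
\[
\Lambda=\log N,\quad D=N^{-K-723},\quad \ell=N^{-200}D,\quad L=N^{60},\quad d=N^{20},\quad R=m+6 .
\]
The exponents are not optimized. What matters is that they do not depend on $m$. The initial datum is
\begin{equation}\label{eq:data}
\omg_0=\omg_*+g_N,\qquad g_N=\omg^p_0+\omg_0^c .
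\end{equation}
We call $\omg_0^p$ the \emph{pump} and $\omg_0^c$ the \emph{core}.

\medskip\noindent\emph{The pump.}
On $Q$ we use the coordinates $a_j(x)=\Lambda^{-1}\log(1/x_j)$, $j=1,2$. Choose $\beta\in C_c^\infty(0,120)$ with $0\le\beta\le1$ and $\frac2\pi\int\beta=70$. Choose $\mu\in C_c^\infty(\bbR)$ with $|\mu|\le\frac12$ and $70\mu(t)=11\pi\cos\pi t$ on $[0,m]$. For $i=1,2,3$ let $\beta_i(n)=\beta(n-K-1-120(i-1))$, and define
\[
\sigma(t,n)=\beta_1(n)+\mu(t)\beta_2(n)-\beta_3(n),\qquad \Gamma(t,n)=\frac2\pi\int_{-\infty}^n\sigma(t,n')\,\ud n' .
\]
Then $\Gamma=0$ for $n\le K+1$, $\Gamma\ge0$ for $n\le K+241$, and $\Gamma\ge35$ for $K+121\le n\le K+241$. Moreover,
\begin{equation}\label{eq:Gammainf}
\Gamma(t,n)=11\pi\cos\pi t\qquad\text{for }n\ge K+361,\ t\in[0,m].
\end{equation}
Our model for the motion in the coordinates $a$ is the Lipschitz system
\begin{equation}\label{eq:model}
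\dot a=\mathcal V(t,a):=\Gamma\big(t,\min(a_1,a_2)\big)\,(-1,1).
\end{equation}

\begin{lemma}\label{lem:F}
There is a Lipschitz function $F$ on $[0,m]\times\bbR^2$, independent of $N$, with the following properties. It is constant along the trajectories of \eqref{eq:model}, it satisfies $|F|\le1$ and $F(t,n,n)=\sigma(t,n)$, and $F(t,\cdot)$ is supported in $[K+\frac12,K+722]^2$.
\end{lemma}
\begin{proof}
The quantity $n=(a_1+a_2)/2$ is conserved by \eqref{eq:model}, and points with $\min(a_1,a_2)\le K+1$ do not move. Suppose $K+121<n<K+241$. Then $a_2-a_1$ is nondecreasing along the trajectory, and its derivative is at least $70$ where it vanishes. Hence the trajectory through $a$ at time $t$ meets the diagonal at most once, at a time $t_*(t,a)$. By transversality, $t_*$ is defined on an open set and is locally Lipschitz there.

Take a smooth $0\le\chi\le1$ with $\chi=0$ on $(-\infty,K+\frac12]$ and $\chi=1$ on $[K+1,\infty)$. Set
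\[
F(t,a)=\chi\big(\min(a_1,a_2)\big)\big(\beta_1(n)-\beta_3(n)\big)+\beta_2(n)\,\mu\big(t_*(t,a)\big),
\]
where the last term is zero if $t_*$ is undefined. For $t\in[0,m]$ that term is supported in a compact subset of the domain of $t_*$, so it is Lipschitz. Both terms are constant along trajectories. On the support of $F$ we have $\min(a_1,a_2)\ge K+\frac12$ and $n\le K+361$, so $a_j\le K+722$. The $\beta_i$ have disjoint supports, so $|F|\le1$. On the diagonal $t_*=t$, so $F=\sigma$ there.
\end{proof}

Let $\bar\omg(t,x)$ be the odd function that equals $F(t,a(x))$ on $Q$, and set $\omg_0^p=\bar\omg(0)$.

\medskip\noindent\emph{The core.}
Choose $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. Choose $0\le\phi\in C_c^\infty(1,2)$ with $\int\phi=1$. Define a \emph{tracer} $w^0_0$ and two \emph{combs} $w_0^1,w_0^2$ by
\begin{align*}
w_0^0(y)&=N^{-60}\,y_2\,\eta(y_1/2)\,\eta(y_2/2),\\
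w_0^1(y)&=d^{-1}\phi(y_2/d)\,\eta\big(y_1/(2R)\big)\cos Ny_1,\qquad w_0^2(y_1,y_2)=w_0^1(y_2,y_1).
\end{align*}
Let $\omg_0^c$ be the odd function that equals $(w_0^0+w_0^1+w_0^2)(x/\ell-(L,L))$ on $Q$. For large $N$, all pieces of \eqref{eq:data} have disjoint supports. Therefore
\begin{equation}\label{eq:gN}
\omg_0\in\calY,\qquad \operatorname{supp}g_N\subset B(0,N^{-K}),\qquad \nrm{\nb g_N}_{L^\infty}\le N^{K+1000},\qquad \nrm{\omg_0^c}_{L^\infty}\le\Lambda^{-1}.
\end{equation}

All three theorems follow from the next statement.

\begin{proposition}\label{prop:mix}
Let $N$ be sufficiently large in terms of $m,K,\omg_*$, and let $\omg$ be the Euler solution with datum \eqref{eq:data}. For each $t\in[0,m]$ there is $z\in\bbR^2$ such that
\[
|z|\le N^{-t}\qquad\text{and}\qquad \nrm{\omg(t,\cdot+z)-\omg(t,\cdot)}_{L^2}\ge N^{-K-1000}.
\]
\end{proposition}

\subsection{The Key Lemma}

\begin{lemma}\label{lem:key}
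Let $f$ be an odd, compactly supported, Lipschitz function on $\bbR^2$, and let $v=\calK*f$. For $x\in Q$ and $j=1,2$,
\[
\left|(-1)^{j+1}\frac{v_j(x)}{x_j}-\frac4\pi\int_{Q\cap\{|y|\ge4|x|\}}\frac{y_1y_2}{|y|^4}f(y)\,\ud y\right|\le C\big(\nrm{f}_{L^\infty}+\nrm{y_1\rd_1f}_{L^\infty}+\nrm{y_2\rd_2f}_{L^\infty}\big),
\]
where $C$ is absolute.
\end{lemma}

This is a variant of the lemma of Kiselev and \v Sver\'ak \cite{KS}. Zlato\v s \cite{Z} used a gradient bound to control the remainder near the axes, and \cite{KJ} bounds the remainder by critical norms. We need a version that is invariant under scaling and uniform up to the axes.

\subsection{Standard estimates}\label{subsec:std}

We use the following facts; see \cite{MB}.
\begin{itemize}
\item Euler solutions in $\calY$ are transported by an area-preserving flow. The velocity is bounded and log-Lipschitz, so the flow and its inverse are H\"older continuous, uniformly on $\calY$ and on bounded time intervals. The axes are invariant. By \eqref{eq:yud} and the conservation of $\nrm{\omg}_{L^2}$, the map $(t,\omg_0)\mapsto\calS_t\omg_0$ is continuous into $L^2$.
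\item For Lipschitz data in $\calY$ there is an absolute constant $C$ such that
\begin{equation}\label{eq:dexp}
\log\big(2+\nrm{\nb\omg(t)}_{L^\infty}\big)\le e^{C|t|}\log\big(2+\nrm{\nb\omg_0}_{L^\infty}\big).
\end{equation}
\item If $f\in L^\infty(\bbR^2)$ vanishes outside a set of area $r^2$, then $v=\calK*f$ satisfies
\begin{equation}\label{eq:LL}
|v|\le Cr\nrm{f}_{L^\infty},\qquad |v(x)-v(x')|\le C\nrm{f}_{L^\infty}|x-x'|\log\Big(2+\frac r{|x-x'|}\Big).
\end{equation}
\item For $\nu>0$, the solution of \eqref{eq:NS} stays in $\calY$ and $\nrm{\omg^\nu(t)}_{L^2}$ is nonincreasing. The map $(t,\omg_0)\mapsto u^\nu(t)$ is continuous into $L^2$.
\end{itemize}
We also need an elementary inequality. If $\omg\in H^1$ and $\tilde\omg\in L^2$ have mean zero and velocities $u,\tilde u$, then
\begin{equation}\label{eq:ens}
\nrm{\omg}_{L^2}^2-\nrm{\tilde\omg}_{L^2}^2\le2\int(\omg-\tilde\omg)\,\omg\,\ud x\le2\nrm{u-\tilde u}_{L^2}\nrm{\nb\omg}_{L^2}.
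\end{equation}

\subsection{Ideas of the proof}

This subsection is informal.
\begin{itemize}
\item \textit{A reversing hyperbolic flow.} By the Key Lemma, the strain at scale $N^{-n}$ is about $\Lambda\Gamma(t,n)$. The first band of the pump creates a steady strain. This strain carries the second band past the origin, so that the second band contributes a function of time of our choice. The third band cancels the first. Inside the pump the flow is therefore almost linear, and it stretches by the factor $N^{11\sin\pi t}$.
\item \textit{Folding.} Stretching alone cannot continue for long, since the stretched fluid would leave the region of large strain. The combs supply the folding. In the frame of the linear flow they hardly move. The first comb acts on the tracer only when the fluid is stretched in $x_1$, and the second only when it is stretched in $x_2$. In that frame the tracer sees two alternating sinusoidal shears of frequency $N$. Its length scale shrinks by the factor $N$ per unit time, while its amplitude and area remain fixed powers of $N$.
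\item \textit{Time reversal.} Run such a solution backward from time $m$. The Euler flow recovers a regular state from oscillations of scale $N^{-m}$. A viscosity $\nu=N^{-m/2}$ erases these oscillations at once, and the lost enstrophy never returns. By \eqref{eq:ens}, the two velocities at time $m$ differ by $N^{-C}=\nu^{2C/m}$.
\end{itemize}

\begin{remark}
Several ingredients have precedents besides \cite{KJ}. Comparing the solution with a leading-order model is in the spirit of \cite{ES}. Alternating sinusoidal shears are a standard model of chaotic mixing \cite{P}, and their hyperbolicity away from thin critical strips is familiar from the standard map \cite{BXY}. Jeong and Yoneda \cite{JY} used the bubble method to obtain enstrophy dissipation. Baire's theorem was used for generic small-scale creation in \cite{AS}.
\end{remark}

\section{Dynamics at large scales}\label{sec:large}

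In this section and the next, $\omg$ is the Euler solution with datum \eqref{eq:data}, $t\in[0,m]$, and $N$ is large. Write $\omg=\omg^o+\omg^p+\omg^c$, where the three terms are $\omg_*$, $\omg^p_0$ and $\omg^c_0$ transported by the flow of $u$.

The flow fixes the origin and is bi-H\"older. Hence there is $r_0\in(0,1)$, independent of $N$, such that $\omg^o$ vanishes in $B(0,r_0)$ and $\omg^p,\omg^c$ are supported in $B(0,r_0/2)$. We view the last two as functions on $\bbR^2$ and write
\[
u=\calK*(\omg^p+\omg^c)+u^o .
\]
The field $u^o$ is bounded and harmonic in $B(0,r_0)$, and $u^o_j$ is odd in $x_j$. Therefore
\begin{equation}\label{eq:uo}
|u_j^o/x_j|+|\nb u^o|+|\nb^2u^o|\le C\qquad\text{in }B(0,r_0/2).
\end{equation}

We first compute the main term of the Key Lemma for $\bar\omg$. For $y=N^{-n}(\cos\theta,\sin\theta)\in Q$, Lemma \ref{lem:F} gives
\[
|\bar\omg(t,y)-\sigma(t,n)|\le C\Lambda^{-1}\log\frac1{\sin\theta\cos\theta}.
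\]
Integrating in polar coordinates, we obtain for $D\le r\le1$ that
\begin{equation}\label{eq:main}
\frac4\pi\int_{Q\cap\{|y|\ge r\}}\frac{y_1y_2}{|y|^4}\,\bar\omg(t,y)\,\ud y=\Lambda\,\Gamma\Big(t,\Lambda^{-1}\log\frac1r\Big)+O(1).
\end{equation}

\begin{lemma}\label{lem:pump}
We have $\nrm{\omg^p(t)-\bar\omg(t)}_{L^\infty}\le C/\Lambda$, and $\omg^p(t)$ is supported in $\{D\le|x_1|,|x_2|\le N^{-K}\}$.
\end{lemma}
\begin{proof}
Let $e=\omg^p-\bar\omg$ and $\mathcal R=[K,K+723]^2$. Consider $x\in Q$ with $a(x)\in\mathcal R$. Since $|y_j\rd_j\bar\omg|\le C/\Lambda$, Lemma \ref{lem:key} and \eqref{eq:main} give
\[
(-1)^{j+1}(\calK*\bar\omg)_j(x)/x_j=\Lambda\Gamma\big(t,\min(a_1,a_2)\big)+O(1).
\]
The $j$-th component of $\calK*(e+\omg^c)$ vanishes on $\{x_j=0\}$. By \eqref{eq:LL} and \eqref{eq:gN}, its quotient by $x_j$ is at most $C\Lambda(\nrm{e}_{L^\infty}+\Lambda^{-1})$ in absolute value.

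Now let $X(t)$ be an Euler trajectory in $Q$, and put $a(t)=a(X(t))$. Then $\dot a_j=-u_j/(\Lambda X_j)$. Together with \eqref{eq:uo}, the two estimates above yield
\begin{equation}\label{eq:adot}
|\dot a-\mathcal V(t,a)|\le C\big(\Lambda^{-1}+\nrm{e(t)}_{L^\infty}\big)\qquad\text{whenever }a\in\mathcal R .
\end{equation}
The function $F$ is Lipschitz, constant along \eqref{eq:model}, and supported in the interior of $\mathcal R$. Hence, for almost every $t$,
\[
\Big|\frac{\ud}{\ud t}F(t,a(t))\Big|\le C\big(\Lambda^{-1}+\nrm{e(t)}_{L^\infty}\big).
\]
Since $\omg^p$ is constant along $X$ and $e(0)=0$, we get
\[
\nrm{e(t)}_{L^\infty}\le C\int_0^t\big(\Lambda^{-1}+\nrm{e(s)}_{L^\infty}\big)\,\ud s .
\]
Gr\"onwall's inequality proves the first claim.

The right side of \eqref{eq:adot} is now $O(1/\Lambda)$. A trajectory of \eqref{eq:model} that starts in the support of $F(0)$ stays in $[K+\frac12,K+722]^2$. The Euler trajectory with the same starting point stays within $C/\Lambda$ of it in the coordinates $a$. So it never leaves $\mathcal R$, which is the second claim.
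\end{proof}

\begin{lemma}\label{lem:strain}
There is a function $\gamma(t)=11\pi\Lambda\cos\pi t+O(1)$ such that, for $|x|\le D/2$,
\[
u=\gamma(t)(x_1,-x_2)+\calK*\omg^c+v,\qquad |v|\le C|x|^2/D,\qquad|\nb v|\le C|x|/D .
\]
\end{lemma}
\begin{proof}
Let $U=\calK*\omg^p+u^o$. By Lemma \ref{lem:pump} and \eqref{eq:uo},
\[
|\nb^2U|\le C+C\int_{|y|\ge D}|y|^{-3}\,\ud y\le C/D\qquad\text{in }B(0,D/2).
\]
By symmetry and incompressibility, $U(0)=0$ and $\nb U(0)=\operatorname{diag}(\gamma,-\gamma)$. Here
\[
\gamma=\frac4\pi\int_{Q\cap\{|y|\ge D\}}\frac{y_1y_2}{|y|^4}\,\omg^p\,\ud y+O(1).
\]
Replacing $\omg^p$ by $\bar\omg$ changes the integral by at most $C\Lambda^{-1}\log(1/D)\le C$. The claim follows from \eqref{eq:main}, \eqref{eq:Gammainf} and Taylor's formula.
\end{proof}

\section{Dynamics at small scales}\label{sec:small}

Put $\tau(t)=\exp\int_0^t\gamma$. By Lemma \ref{lem:strain},
\begin{equation}\label{eq:tau}
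cN^{11\sin\pi t}\le\tau(t)\le CN^{11\sin\pi t}.
\end{equation}
In particular $\tau^{\pm1}\le\Theta:=N^{12}$. We pass to the coordinates $y$ defined by
\[
x=\ell\,\big(\tau(y_1+L),\ \tau^{-1}(y_2+L)\big),\qquad \ud x=\ell^2\,\ud y .
\]
In these coordinates the linear part of $u$ disappears and the flow still preserves area. Let $w^0,w^1,w^2$ be the transported tracer and combs. They satisfy
\[
\nrm{w^0}_{L^\infty}\le CN^{-60},\qquad \nrm{w^1}_{L^\infty}+\nrm{w^2}_{L^\infty}\le C/d,\qquad \sum_i\nrm{w^i}_{L^1}\le C .
\]
The comb $w^i$ induces the velocity $\dot y=\nb^\perp\psi^i$, where
\[
\psi^i=\Phi*w^i,\qquad \Phi(y)=\frac1{4\pi}\log\big(\tau^2y_1^2+\tau^{-2}y_2^2\big).
\]
We record that
\begin{equation}\label{eq:Phi}
\rd_1\Phi=\frac1{2\pi}\frac{y_1}{y_1^2+\tau^{-4}y_2^2},\qquad \rd_2\Phi=\frac1{2\pi}\frac{y_2}{y_2^2+\tau^4y_1^2}.
\end{equation}
Define the rectangles
\[
P_0=[-R,R]^2,\qquad P_1=[-5R,5R]\times[d/2,3d],\qquad P_2=[d/2,3d]\times[-5R,5R].
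\]

\begin{lemma}\label{lem:sine}
For $t\in[0,m]$, each $w^i(t)$ is supported in $P_i$. On $P_0$ and for $t\in[j,j+1]$, the particle velocity is
\[
\dot y=E(t,y)+\begin{cases}(0,\ \alpha(t)\sin Ny_1)&\text{if $j$ is even},\\ (-\alpha(t)\sin Ny_2,\ 0)&\text{if $j$ is odd}.\end{cases}
\]
Here $0\le\alpha\le\frac12$ and $\int_j^{j+1}\alpha\,\ud t\ge c$ for $0\le j<m$. With $\epsilon=N^{-12}$, the error satisfies
\begin{equation}\label{eq:E}
|E|\le\epsilon,\qquad |E(t,y)-E(t,y')|\le\epsilon\big(|y-y'|+N^{-m-2}\big).
\end{equation}
\end{lemma}
\begin{proof}
We argue by continuity, and assume that $w^i$ has been supported in $P_i$ up to the current time.

\emph{Step 1: the fields other than those of the combs.}
On $P=[-3d,3d]^2$ we have $|x|\le C\ell L\Theta\le D/2$. Write
\[
\dot y=\nb^\perp(\psi^1+\psi^2)+E_0 .
\]
A field $V(x)$ contributes to $\dot y$ a field of size at most $\Theta|V|/\ell$, with Lipschitz constant at most $\Theta^2\operatorname{Lip}V$. There are three contributions to $E_0$.
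\begin{itemize}
\item The field $v$ of Lemma \ref{lem:strain} contributes at most $C\Theta^3L^2\ell/D=CN^{-44}$ in $C^1(P)$.
\item The three mirror images of the core have total absolute circulation at most $C\ell^2$, and lie at physical distance at least $\ell L/\Theta$ from $P$. They contribute at most $C(\Theta^2/L+\Theta^4/L^2)\le CN^{-36}$ in $C^1(P)$.
\item By \eqref{eq:LL} with $r=C\ell$, the tracer contributes a field of size at most $CN^{-48}$. Its increments are at most $CN^{-36}|y-y'|\log(2+1/|y-y'|)$.
\end{itemize}
Hence $E_0$ satisfies \eqref{eq:E} on $P$, with $N^{-30}$ in place of $\epsilon$.

\emph{Step 2: the combs hardly move.}
For an interval $I$ and $h>0$ we have $\int_I|s|(s^2+h^2)^{-1}\,\ud s\le C\log(2+|I|/h)$. Apply this to \eqref{eq:Phi}, integrating first in $y_1'$ for $\rd_1\Phi$ and first in $y_2'$ for $\rd_2\Phi$. Using $|w^1|\le C/d$, we find at every point $y$ that
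\begin{align*}
|\rd_1\psi^1(y)|&\le\frac Cd\int_{d/2}^{3d}\log\Big(2+\frac{C\tau^2}{|y_2-y_2'|}\Big)\ud y_2'\le C\Lambda,\\
|\rd_2\psi^1(y)|&\le\frac Cd\int_{-5R}^{5R}\log\Big(2+\frac{Cd}{\tau^2|y_1-y_1'|}\Big)\ud y_1'\le\frac{C\Lambda}d .
\end{align*}
In the same way, $|\rd_1\psi^2|\le C\Lambda/d$. On $P_1$ we also have
\[
|\rd_2\psi^2(y)|\le\int\frac{|w^2(y')|}{|y_2-y_2'|}\,\ud y'\le\frac Cd .
\]
Thus every particle of $w^1$ satisfies
\begin{equation}\label{eq:frozen}
|y_1(t)-y_1(0)|\le C\Lambda/d,\qquad|y_2(t)-y_2(0)|\le C\Lambda .
\end{equation}
These particles start in $[-4R,4R]\times[d,2d]$, so they stay strictly inside $P_1$. The same holds for $w^2$ with the coordinates exchanged.

\emph{Step 3: the field of a comb on $P_0$.}
Let $y\in P_0$ and $y'\in P_1$. Then $|y_2-y_2'|\ge d/4$, and $\tau^2\le CN^2d$ by \eqref{eq:tau}. Therefore
\begin{equation}\label{eq:kernel}
|\rd_1^i\rd_2^k\Phi(y-y')|\le\frac{C\tau^{2i}}{|y_2-y_2'|^{i+k}}\le CN^{2i}d^{-k},\qquad1\le i+k\le3 .
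\end{equation}
Let $\psi^1_0=\Phi*w^1_0$ be the stream function of the undisplaced comb. Write $\psi^1$ as an integral over the initial positions. Then \eqref{eq:frozen}, \eqref{eq:kernel} and the mean value theorem give
\[
\nrm{\nb\psi^1-\nb\psi_0^1}_{C^1(P_0)}\le C\Lambda N^6/d .
\]
Also by \eqref{eq:kernel}, both $\rd_2\psi_0^1$ and $\rd_1\psi_0^1(y)-\rd_1\psi_0^1(y_1,0)$ are $O(N^4/d)$ in $C^1(P_0)$.

It remains to compute $\rd_1\psi_0^1(y_1,0)$. Let $q_h(s)=s/(\pi(s^2+h^2))$ be the conjugate Poisson kernel. By \eqref{eq:Phi},
\[
\rd_1\psi^1_0(y_1,0)=\frac12\int\phi(\xi)\int q_{\xi d/\tau^2}(y_1-s)\,\eta\big(s/(2R)\big)\cos Ns\,\ud s\,\ud\xi .
\]
Without the cutoff $\eta$, the inner integral converges as an improper integral and equals $e^{-N\xi d/\tau^2}\sin Ny_1$. The function $1-\eta(s/(2R))$ is supported where $|y_1-s|\ge R$, and $|\rd^kq_h(s)|\le C_k|s|^{-k-1}$ uniformly in $h$. After $20$ integrations by parts, the cutoff thus changes the result by $O(N^{-20})$ in $C^1[-R,R]$. Altogether,
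\[
\nrm{\nb^\perp\psi^1-(0,\alpha_1(t)\sin Ny_1)}_{C^1(P_0)}\le N^{-13},\qquad \alpha_1(t)=\frac12\int\phi(\xi)\,e^{-N^{21}\xi/\tau^2}\,\ud\xi .
\]
In the same way, $\nb^\perp\psi^2$ is within $N^{-13}$ of $(-\alpha_2(t)\sin Ny_2,0)$ in $C^1(P_0)$. Here $\alpha_2$ is defined like $\alpha_1$, with $\tau^{-1}$ in place of $\tau$.

By \eqref{eq:tau}, we have $\alpha_1\le e^{-cN}$ when $\sin\pi t\le0$, and $\alpha_1\ge\frac14$ when $\sin\pi t\ge\frac{43}{44}$. The same holds for $\alpha_2$ with $-\sin\pi t$ in place of $\sin\pi t$. On $[j,j+1]$ take $\alpha=\alpha_1$ for even $j$ and $\alpha=\alpha_2$ for odd $j$. This gives the stated form of the velocity.

Finally, $|\dot y|\le1$ on $P_0$. The tracer starts in $[-4,4]^2$, so it stays in $[-m-4,m+4]^2$, strictly inside $P_0$. This closes the continuity argument.
\end{proof}

On $[j,j+1]$, let $p$ be the index of the coordinate inside the sine, and let $q$ be the other index. The two indices exchange roles at each integer time. The coordinate $y_p$ changes by at most $\epsilon$ during $[j,j+1]$.

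Let $Y(t,y)$ be the flow in the coordinates $y$. For $\kappa>0$ define
\[
G=\big\{y\in[-1,1]^2:\ |\cos NY_i(j,y)|\ge\kappa\ \text{ for }i=1,2\text{ and }j=0,1,\dots,m\big\}.
\]
Trajectories from $[-1,1]^2$ stay in $P_0$, and the flow preserves area. So each condition in the definition of $G$ removes area at most $C\kappa$. We fix $\kappa>0$, depending only on $m$, so that $|G|\ge2$.

\begin{lemma}\label{lem:sep}
Let $t\in[0,m]$, $J=\lfloor t\rfloor$ and $\delta=N^{-J-2}$. Let $e_q$ be the coordinate vector associated with $[J,J+1]$. For $y\in G$, define $y'$ by $Y(t,y')=Y(t,y)+\delta e_q$. Then
\[
|y'-y|\le CN^{-2},\qquad|y_2'-y_2|\ge cN^{-2}.
\]
\end{lemma}
\begin{proof}
We follow $\zeta(s)=Y(s,y')-Y(s,y)$ backward from $s=t$. The estimates below keep $|\zeta|\le CN^{-2}$, so both trajectories stay in $P_0$. Since $\delta\ge N^{-m-2}$, Lemma \ref{lem:sine} gives, for $s\in[j,j+1]$,
\begin{equation}\label{eq:zeta}
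|\dot\zeta_p|\le\epsilon(|\zeta|+\delta),\qquad|\dot\zeta_q|\le N|\zeta_p|+\epsilon(|\zeta|+\delta).
\end{equation}
More precisely,
\begin{equation}\label{eq:zeta2}
\dot\zeta_q=\pm\alpha(s)N\zeta_p\Big(\cos NY_p(j,y)+O\big(N|\zeta_p|+N\epsilon\big)\Big)+O\big(\epsilon(|\zeta|+\delta)\big).
\end{equation}
Suppose that $|\zeta|\le2r$ at some time of the interval, with $r\ge\delta/2$. Then \eqref{eq:zeta} shows that $|\zeta|\le CNr$ at all earlier times of the interval, and that $\zeta_p$ varies by at most $C\epsilon Nr$.

On $[J,t]$ we start from $\zeta_p=0$ and $\zeta_q=\delta$. Hence $|\zeta_p|\le C\epsilon N\delta$ and $|\zeta_q-\delta|\le C\epsilon N^2\delta$. If $J=0$, then $q=2$ and we are done.

Let $J\ge1$. We claim that for $j=J-1,\dots,0$, with the indices $p,q$ of $[j,j+1]$, the number $r_j=|\zeta_p(j+1)|$ satisfies
\begin{equation}\label{eq:cone}
|\zeta_q(j+1)|\le r_j,\qquad \tfrac12(c_1N)^{J-1-j}\delta\le r_j\le2N^{J-1-j}\delta,
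\end{equation}
where $c_1>0$ depends only on $m$. For $j=J-1$ this has just been shown, because the indices are exchanged at time $J$.

Assume \eqref{eq:cone} for some $j$. Then $\delta/2\le r_j\le2N^{-3}$, and $\zeta_p(s)=\zeta_p(j+1)(1+O(\epsilon N))$ on $[j,j+1]$. Integrate \eqref{eq:zeta2}, using $|\cos NY_p(j,y)|\ge\kappa$ and $c\le\int_j^{j+1}\alpha\le\frac12$. We obtain
\begin{equation}\label{eq:step}
c_1Nr_j\le|\zeta_q(j)|\le Nr_j,\qquad|\zeta_p(j)|\le2r_j .
\end{equation}
For $j\ge1$, this is \eqref{eq:cone} for $j-1$. For $j=0$ we have $q=2$, and \eqref{eq:step} proves the lemma, since $N^J\delta=N^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mix}]
In the variable $x$ at time $t$, the shift $\delta e_q$ of Lemma \ref{lem:sep} is a translation by $z=\ell\tau^{\pm1}\delta e_q$. This vector does not depend on $y\in G$, and $|z|\le\delta\le N^{-t}$.

The points $y$ and $y'$ both lie in $[-2,2]^2$, where the initial vorticity equals $N^{-60}y_2$. Vorticity is constant along trajectories. Hence
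\[
|\omg(t,x+z)-\omg(t,x)|\ge cN^{-62}
\]
on the image of $G$ at time $t$, which has physical area at least $2\ell^2$. The $L^2$ norm of this difference is therefore at least $c\ell N^{-62}=cN^{-K-985}\ge N^{-K-1000}$.
\end{proof}

\section{Loss of Sobolev regularity}\label{sec:sob}

Call $\omg_*\in\calY$ \emph{admissible} if it is Lipschitz and vanishes near the origin. Admissible functions are dense in $\calY$, and also in $\calY\cap W^{1,p}$ for $p<2$. Indeed, we may mollify with a radial kernel and multiply by a radial cutoff that vanishes on $B(0,r)$. The cutoff changes the gradient by $O(r^{2/p-1})$ in $L^p$.

\begin{proof}[Proof of Theorem \ref{thm:sob}]
Fix an integer $K$ with $K(2/p-1)>1000$, and let $C_p=2(K+1001)$. By \eqref{eq:gN},
\[
\nrm{g_N}_{W^{1,p}}\le CN^{K+1000-2K/p}\to0\qquad\text{as }N\to\infty .
\]
For integers $k\ge C_p$ and $M\ge1$, put $s_k=C_p/(k+1)<1$ and
\[
\mathcal F_{k,M}=\big\{\omg_0\in\calY\cap W^{1,p}:\ \nrm{\calS_t\omg_0}_{H^{s_k}}\le M\text{ for some }t\in[k,k+1]\big\}.
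\]
If $\calS_t\omg_0\in H^{C_p/t}$ for some $t\ge C_p$, then $\omg_0$ lies in one of these sets. Each set is closed, by the continuity of $\calS_t\omg_0$ in $L^2$ and the lower semicontinuity of the norm. By Baire's theorem, it suffices to show that each has empty interior.

Let $\omg_*$ be admissible, and apply Proposition \ref{prop:mix} with $m=k+1$. For $0<s\le1$ we have $\nrm{f(\cdot+z)-f}_{L^2}\le2|z|^{s}\nrm{f}_{H^s}$. Hence, for every $t\in[k,k+1]$,
\[
\nrm{\calS_t(\omg_*+g_N)}_{H^{s_k}}\ge\tfrac12N^{ks_k-K-1000}\ge\tfrac12N .
\]
So $\omg_*+g_N\notin\mathcal F_{k,M}$ for large $N$, while $\omg_*+g_N\to\omg_*$ in $W^{1,p}$. Since admissible functions are dense, $\mathcal F_{k,M}$ has empty interior.
\end{proof}

For data with some Besov regularity, \cite{CDE} gives an algebraic rate for the convergence of the vorticity, again with an exponent that decays in time. This decay cannot be removed either.

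\begin{corollary}
For the data of Theorem \ref{thm:sob} and every $t\ge3C_p$,
\[
\limsup_{\nu\to0}\ \nu^{-3C_p/t}\nrm{\omg^\nu(t)-\omg(t)}_{L^2}=\infty .
\]
\end{corollary}
\begin{proof}
We have $\nu\int_0^\infty\nrm{\nb\omg^\nu}_{L^2}^2\,\ud t\le C$ and $\frac{\ud}{\ud t}\nrm{\nb\omg^\nu}_{L^2}^2\le C\nu^{-1}\nrm{\nb\omg^\nu}_{L^2}^2$. Using these on $[t-\nu,t]$ gives $\nrm{\nb\omg^\nu(t)}_{L^2}\le C/\nu$.

Suppose the upper limit is finite, and put $s=3C_p/t\le1$. For small $z$, take $\nu=|z|^{1/2}$. Then
\[
\nrm{\omg(t,\cdot+z)-\omg(t)}_{L^2}\le C\big(\nu^s+|z|/\nu\big)\le C|z|^{s/2}.
\]
This implies $\omg(t)\in H^{s/3}$, contrary to Theorem \ref{thm:sob}.
\end{proof}

\section{The inviscid limit and stability}\label{sec:inv}

We now take $K=1$ and reverse time.

\begin{proposition}\label{prop:rev}
There is an absolute integer $C_2\ge2003$ with the following property. Let $m\ge5000$ and let $\omg_*$ be admissible. For large $N$ put
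\[
\omg_0^N=-\calS_m(\omg_*+g_N),\qquad\nu=N^{-m/2},\qquad\tilde\omg_0=e^{\nu^4\Delta}\omg_0^N\in\calY .
\]
Let $u$ and $u^\nu$ be the Euler and Navier--Stokes velocities with datum $\omg^N_0$. Let $\tilde u$ be the Euler velocity with datum $\tilde\omg_0$. Then $\nrm{u_0-\tilde u_0}_{L^2}\le\nu$, and for all $t\in[m,m+1]$,
\[
\nrm{u^\nu(t)-u(t)}_{L^2}\ge N^{-C_2},\qquad\nrm{\tilde u(t)-u(t)}_{L^2}\ge N^{-C_2}.
\]
\end{proposition}
\begin{proof}
The Euler solution satisfies $\omg(m)=-(\omg_*+g_N)$. By \eqref{eq:gN} and \eqref{eq:dexp}, there is an absolute integer $C_1\ge1$ such that, for large $N$,
\begin{equation}\label{eq:reg}
\nrm{\nb\omg(t)}_{L^2}\le N^{C_1},\qquad t\in[m,m+1].
\end{equation}
Proposition \ref{prop:mix} at time $m$ gives $z$ with $|z|\le N^{-m}=\nu^2$ and $\nrm{\omg_0^N(\cdot+z)-\omg_0^N}_{L^2}\ge N^{-1001}$. For $\xi\in\mathbb Z^2$ we have
\[
1-e^{-2\nu^4|\xi|^2}\ge c\min(1,\nu^4|\xi|^2)\ge c\,|e^{i\xi\cdot z}-1|^2 .
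\]
By Plancherel's theorem,
\begin{equation}\label{eq:gap}
\nrm{\tilde\omg_0}_{L^2}^2\le\nrm{\omg_0^N}_{L^2}^2-cN^{-2002}.
\end{equation}
Also $\nrm{u_0-\tilde u_0}_{L^2}\le C\nu^2\nrm{\omg_0^N}_{L^2}\le\nu$.

Next we show that the viscous solution loses the same amount of enstrophy by the time $t_0=\nu^3$. We have $e^{\nu t_0\Delta}\omg_0^N=\tilde\omg_0$ and $\nrm{u^\nu\omg^\nu}_{L^2}\le C$. Duhamel's formula therefore gives
\[
\nrm{\omg^\nu(t_0)-\tilde\omg_0}_{L^2}\le C\int_0^{t_0}(\nu s)^{-1/2}\,\ud s\le C\nu\le CN^{-2500}.
\]
So \eqref{eq:gap} holds with $\omg^\nu(t_0)$ in place of $\tilde\omg_0$, for a smaller $c$.

The $L^2$ norm of the vorticity is conserved by the Euler equations and is nonincreasing for $\nu>0$. Hence, for $t\in[m,m+1]$,
\[
\nrm{\omg(t)}_{L^2}^2-\nrm{\omg^\nu(t)}_{L^2}^2\ge cN^{-2002},\qquad\nrm{\omg(t)}_{L^2}^2-\nrm{\tilde\omg(t)}_{L^2}^2\ge cN^{-2002}.
\]
Now \eqref{eq:ens} and \eqref{eq:reg} give both lower bounds, with $C_2=C_1+2003$.
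\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:inv} and \ref{thm:stab}]
Let $C_*=6C_2$. For integers $m\ge C_*$ and $M\ge1$, put $s_m=C_*/(m+1)$. Let $\mathcal A_{m,M}$ be the set of $\omg_0\in\calY$ such that, for some $t\in[m,m+1]$,
\[
\nrm{u^\nu(t)-u(t)}_{L^2}\le M\nu^{s_m}\qquad\text{for all }\nu\in(0,1].
\]
Let $\mathcal B_{m,M}$ be the set of $\omg_0\in\calY$ such that, for some $t\in[m,m+1]$,
\[
\nrm{\tilde u(t)-u(t)}_{L^2}\le M\nrm{\tilde u_0-u_0}_{L^2}^{s_m}\qquad\text{for all }\tilde\omg_0\in\calY .
\]
All velocities are uniformly bounded, and $s_m\le C_*/t$ on $[m,m+1]$. So a datum for which the conclusion of Theorem \ref{thm:inv} or \ref{thm:stab} fails belongs to one of these sets. The sets are closed, by the continuity properties in \S\ref{subsec:std} and the compactness of $[m,m+1]$.

It remains to show that they have empty interior. Let $\omg_*$ be admissible, and let $\omg_0^N$ and $\nu$ be as in Proposition \ref{prop:rev}. Since $s_m\ge3C_2/m$, for large $N$ we have
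\[
M\nu^{s_m}\le MN^{-3C_2/2}<N^{-C_2}.
\]
By Proposition \ref{prop:rev}, $\omg_0^N\notin\mathcal A_{m,M}\cup\mathcal B_{m,M}$. On the other hand $g_N\to0$ in $L^2$, so $\omg_0^N\to-\calS_m\omg_*$. These limits are dense in $\calY$, because $-\calS_m$ is a homeomorphism of $\calY$. Baire's theorem completes the proof.
\end{proof}

\section{Proof of the Key Lemma}\label{sec:key}

Exchanging the coordinates reduces the case $j=2$ to the case $j=1$. Let $\tilde x=(-x_1,x_2)$, so that $|\tilde x-y|^2-|x-y|^2=4x_1y_1$. Since $f$ is odd in $y_1$,
\[
\frac{v_1(x)}{x_1}=\frac2\pi\int_{\{y_1>0\}}k(y)f(y)\,\ud y,\qquad k(y)=\frac{y_1(y_2-x_2)}{|x-y|^2\,|\tilde x-y|^2}.
\]
For $|y|\ge4|x|$ we have $k(y)=y_1y_2/|y|^4+O(|x|/|y|^3)$. As $f$ is odd in $y_2$, this region gives the main term of the lemma, with an error at most $C\nrm{f}_{L^\infty}$.

Consider now $H=\{y_1>0,\ |y|<4|x|\}$. Since $y_1\le|\tilde x-y|$ and $|y_2-x_2|\le|x-y|$, we have
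\begin{equation}\label{eq:k}
|k(y)|\le\frac1{|x-y|\,|\tilde x-y|}.
\end{equation}
So the part of $H$ where $|\tilde x-y|\ge|x|/4$ contributes at most $C\nrm{f}_{L^\infty}$. If $x_1\ge x_2$, this part is all of $H$. If $x_1<x_2$, it contains $H\setminus\Pi$, where $\Pi=(0,x_2)\times(x_2/2,3x_2/2)\subset H$.

On $\Pi$, the kernel $k$ is odd under the reflection across the line $y_2=x_2$. We may therefore replace $f(y)$ by $f(y)-f(y_1,x_2)$, which satisfies
\[
|f(y)-f(y_1,x_2)|\le2\nrm{y_2\rd_2f}_{L^\infty}\frac{|y_2-x_2|}{x_2}.
\]
Using \eqref{eq:k} and $|y_2-x_2|\le|\tilde x-y|$, we conclude that
\[
\Big|\int_\Pi kf\,\ud y\Big|\le\frac{2\nrm{y_2\rd_2f}_{L^\infty}}{x_2}\int_\Pi\frac{\ud y}{|x-y|}\le C\nrm{y_2\rd_2f}_{L^\infty}.
\]
This proves Lemma \ref{lem:key}. \qed

\begin{thebibliography}{99}
\bibitem{AD} H. Abidi and R. Danchin, \emph{Optimal bounds for the inviscid limit of Navier--Stokes equations}, Asymptot. Anal. 38 (2004).
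\bibitem{AS} T. Alazard and A. R. Said, \emph{Generic small-scale creation in the two-dimensional Euler equation}, arXiv:2603.13079.
\bibitem{BC} H. Bahouri and J.-Y. Chemin, \emph{\'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides}, Arch. Ration. Mech. Anal. 127 (1994).
\bibitem{BXY} A. Blumenthal, J. Xue and L.-S. Young, \emph{Lyapunov exponents for random perturbations of some area-preserving maps including the standard map}, Ann. of Math. 185 (2017).
\bibitem{BL} J. Bourgain and D. Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, Invent. Math. 201 (2015).
\bibitem{BN} E. Bru\`e and Q.-H. Nguyen, \emph{Sobolev estimates for solutions of the transport equation and ODE flows associated to non-Lipschitz drifts}, Math. Ann. 380 (2021).
\bibitem{Ch} J.-Y. Chemin, \emph{A remark on the inviscid limit for two-dimensional incompressible fluids}, Comm. Partial Differential Equations 21 (1996).
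\bibitem{Choi} H. Choi, \emph{Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity}, arXiv:2610.37653.
\bibitem{CCS} G. Ciampa, G. Crippa and S. Spirito, \emph{Strong convergence of the vorticity for the 2D Euler equations in the inviscid limit}, Arch. Ration. Mech. Anal. 240 (2021).
\bibitem{Coi} M. P. Coiculescu, \emph{Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$}, Parts I and II, arXiv:2610.30655 and arXiv:2611.10211.
\bibitem{CDE} P. Constantin, T. D. Drivas and T. M. Elgindi, \emph{Inviscid limit of vorticity distributions in the Yudovich class}, Comm. Pure Appl. Math. 75 (2022).
\bibitem{CW} P. Constantin and J. Wu, \emph{Inviscid limit for vortex patches}, Nonlinearity 8 (1995).
\bibitem{CMO} D. C\'ordoba, L. Mart\'inez-Zoroa and W. S. O\.za\'nski, \emph{Instantaneous gap loss of Sobolev regularity for the 2D incompressible Euler equations}, Duke Math. J. 173 (2024).
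\bibitem{EJ} T. M. Elgindi and I.-J. Jeong, \emph{Ill-posedness for the incompressible Euler equations in critical Sobolev spaces}, Ann. PDE 3 (2017).
\bibitem{ES} T. M. Elgindi and K. R. Shikh Khalil, \emph{Strong ill-posedness in $L^\infty$ for the Riesz transform problem}, preprint (2022).
\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song and W. Zhang, \emph{Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity}, arXiv:2610.40553.
\bibitem{J} I.-J. Jeong, \emph{Loss of regularity for the 2D Euler equations}, J. Math. Fluid Mech. 23 (2021).
\bibitem{JY} I.-J. Jeong and T. Yoneda, \emph{Enstrophy dissipation and vortex thinning for the incompressible 2D Navier--Stokes equations}, Nonlinearity 34 (2021).
\bibitem{KJ} J. Kim and I.-J. Jeong, \emph{A simple ill-posedness proof for incompressible Euler equations in critical Sobolev spaces}, J. Funct. Anal. 283 (2022).
\bibitem{KS} A. Kiselev and V. \v Sver\'ak, \emph{Small scale creation for solutions of the incompressible two-dimensional Euler equation}, Ann. of Math. 180 (2014).
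\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.
\bibitem{P} R. T. Pierrehumbert, \emph{Tracer microstructure in the large-eddy dominated regime}, Chaos Solitons Fractals 4 (1994).
\bibitem{Se} C. Seis, \emph{A note on the vanishing viscosity limit in the Yudovich class}, Canad. Math. Bull. 64 (2021).
\bibitem{Y} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963).
\bibitem{Z} A. Zlato\v s, \emph{Exponential growth of the vorticity gradient for the Euler equation on the torus}, Adv. Math. 268 (2015).
\end{thebibliography}

\end{document}
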